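\documentclass[11pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{indentfirst}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\ce}[2]{\operatorname{C}_{#1}(#2)}
\newcommand{\no}[2]{\operatorname{N}_{#1}(#2)}
\newcommand{\syl}[2]{\operatorname{Syl}_{#1}(#2)}
\newcommand{\irr}{\operatorname{Irr}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\cycl}[1]{\mathbb{Q}_{#1}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Sylow normalizers and cyclotomic character values: a short proof of a theorem of Grittini and Pellegrini}
\author{Claude}
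\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Grittini and Pellegrini proved that, if $2$ or a prime $r$ divides the order of a Sylow $p$-normalizer of a finite group, then the group has a non-principal irreducible character of $p'$-degree with values in the $r$th cyclotomic field. We give a short proof, by one induction that covers all pairs of primes and needs no isomorphisms of character triples.
\end{abstract}

\section{Introduction}

Every non-trivial finite group has a non-principal irreducible character of degree prime to a given prime $p$. It is much harder to find one whose field of values is small. Navarro and Tiep \cite[Theorem~B]{NT08} confirmed a conjecture of Gow by showing that, in a group of even order, some non-principal irreducible character of odd degree is rational-valued. In \cite[Theorem~A]{NT06} they obtained the analogue for an arbitrary prime divisor $p$ of the group order, with values in the $p$th cyclotomic field. Versions for sets of primes can be found in \cite{GHSV} and \cite{GH}.

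Grittini and Pellegrini \cite{GP} allowed the degree and the field to be governed by different primes, and found that the relevant hypothesis concerns a Sylow normalizer. To state their main theorem, we write $\cycl{n}$ for the field generated over $\mathbb{Q}$ by a primitive $n$th root of unity, so that $\cycl{2}=\mathbb{Q}$. The rest of our notation is that of \cite{Isaacs}.

\begin{result}[Grittini--Pellegrini]
\label{result:main}
Let $p$ and $r$ be primes, not necessarily distinct, and let $P$ be a Sylow $p$-subgroup of a finite group $G$. If $(\abs{\no{G}{P}},2r)>1$, then some non-principal $\chi\in\irr(G)$ has degree prime to $p$ and values in $\cycl{r}$.
\end{result}

The proof in \cite{GP}, which is the only earlier one we know, quotes the cases $p=2$ and $p=r$ from Navarro and Tiep. In the other cases, it constructs a character of a suitable chief factor and carries it up through all the chief factors above. The difficulty lies in the factors built from $\PSL(2,3^a)$, with $a$ odd and $p=3$. For these, \cite{GP} develops a Galois-equivariant theory of character triple isomorphisms, appeals to Dickson's list of the subgroups of $\PSL(2,3^a)$, and computes the action of field automorphisms on characters.

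In this paper we show that none of these three tools is needed if one proves a slightly stronger statement, of which Theorem~\ref{result:main} is the case $L=G$.

\begin{result}
\label{result:invariant}
Let $p$, $r$, $G$ and $P$ be as above, and let $L$ be a subgroup of $G$ normalized by $P$. If $p=2$, assume also that $P\leq L$. If $(\abs{\no{L}{P}},2r)>1$, then some non-principal $P$-invariant $\chi\in\irr(L)$ has degree prime to $p$ and values in $\cycl{r}$.
\end{result}

We argue by induction on $\abs{L}$, looking only at a top factor $L/K$. If it is abelian, a single fixed-point argument deals with all primes. If it is built from $\PSL(2,3^a)$ and $p=3$, the main point is to apply the inductive hypothesis not to $K$, but to the preimage $B$ of a Borel subgroup of $L/K$. The resulting character of $B$ induces irreducibly or extends uniquely to $L$, except in one situation, where the required character is an explicit product on a covering group of $L$.

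Several ingredients have earlier sources. Induction from the top of the group is the usual reduction in this subject; see, for instance, \cite[Section~3]{GH}. Lemma~\ref{lemma:abelian} takes the place of two results from \cite{Isaacs} used in \cite{GP}, namely Theorem~6.30 and Problem~13.5. Lemma~\ref{lemma:cover} is a direct proof of a form of \cite[Theorem~4.2]{GP}. The rational character of degree $q-1$ of $\SL(2,q)$ and the use of perfectness to make an extension unique both come from \cite{GP}, and the covering group is the one in the proof of \cite[Theorem~11.28]{Isaacs}. No result of \cite{GP} is assumed.

Since Theorem~\ref{result:main} contains Gow's conjecture, one expects it to depend on the classification of finite simple groups. The classification enters only through Theorem~\ref{theorem:NT}, a result of Navarro and Tiep on almost simple groups on which \cite{GP} also relies. In particular, the cases $p=2$ and $p=r$ for arbitrary groups are proved here together with the others.

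\section{Abelian sections}

In this section we set up the notation for the whole proof and show how to pass through an abelian factor. Fix $G$, $p$, $r$ and $P\in\syl{p}{G}$, and put
$$ \Gamma=\gal(\cycl{r\abs{G}}\mid\cycl{r}), \qquad A=P\times\Gamma . $$
Since $\Gamma$ is abelian, $A$ is nilpotent. If $P$ normalizes $L\leq G$, then $P\cap L\in\syl{p}{L}$, and $A$ acts on the characters of $L$. A character is fixed by $A$ exactly when it is $P$-invariant and has values in $\cycl{r}$. We call $\chi\in\irr(L)$ \emph{good} if it is fixed by $A$ and $p\nmid\chi(1)$. Our aim is thus to find a non-principal good character of $L$.

We recall Glauberman's lemma \cite[Lemma~13.8 and Corollary~13.9]{Isaacs}. Let a solvable group $D$ act on a group $V$ of coprime order. Suppose that both groups act on a set $\Omega$, that $V$ is transitive, and that $(\omega v)^d=\omega^d v^d$ for all $\omega\in\Omega$, $v\in V$ and $d\in D$. Then the fixed points of $D$ on $\Omega$ form exactly one orbit of $\ce{V}{D}$.

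\begin{lemma}
\label{lemma:abelian}
Let $K\lhd L$ be subgroups of $G$ normalized by $P$, with $L/K$ an abelian $s$-group for some prime $s$. Suppose that $A$ fixes $\theta\in\irr(K)$ and fixes no non-principal member of $\irr(L/K)$. Then $A$ fixes some member of $\irr(L\mid\theta)$.
\end{lemma}

\begin{proof}
The group $V=\irr(L/K)$ acts on $\Omega=\irr(L\mid\theta)$ by multiplication. It is transitive because, for any $\chi\in\Omega$, the character $\theta^L$ is a summand of $(\chi_K)^L=\sum_{\nu\in V}\chi\nu$. Let $D$ be the normal $s$-complement of $A$. Then $\ce{V}{D}=1$, since otherwise the $s$-group $A/D$ would fix a non-trivial element of the $s$-group $\ce{V}{D}$. By Glauberman's lemma, $D$ has exactly one fixed point on $\Omega$. As $D\lhd A$, this point is fixed by $A$.
\end{proof}

\section{Non-abelian sections}

In this section we treat the exceptional factors. Throughout, $p=3$ and $q=3^a$, where $a>1$ is odd. Note that $q\equiv 3 \pmod{24}$. We begin with some standard facts, for which we use the character table of $\SL(2,q)$ in \cite[Theorem~38.1]{Dornhoff}.

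\begin{lemma}
\label{lemma:PSL}
Let $S=\PSL(2,q)$ and let $B_0$ be the normalizer of a Sylow $3$-subgroup of $S$.
\begin{itemize}
\item[\rm a)] We have $\abs{S:B_0}=q+1$, and any two distinct Sylow $3$-subgroups generate $S$.
\item[\rm b)] Each non-principal linear character of $B_0$ induces irreducibly to $S$. Each non-linear irreducible character of $B_0$ has exactly one extension to $S$.
\item[\rm c)] The group $\SL(2,q)$ has exactly one rational-valued irreducible character of degree $q-1$, and this character is non-trivial on the centre.
\end{itemize}
\end{lemma}

\begin{proof}
a) The Sylow $3$-subgroups correspond to the $q+1$ points of the projective line, on which $S$ is doubly transitive. So any two of them are simultaneously conjugate to the upper and lower unitriangular subgroups, which generate $S$.

b) The group $B_0$ is a Frobenius group of odd order, with abelian kernel of order $q$ and cyclic complement of order $(q-1)/2$. A non-principal linear character of $B_0$ is not real, so it induces to an irreducible principal series character of $S$. There are exactly two non-linear characters in $\irr(B_0)$. They have degree $(q-1)/2$ and, as $\abs{B_0}$ is odd, they are complex conjugate. The group $S$ also has exactly two irreducible characters of this degree. If $\eta$ is one of them, then $\eta_{B_0}$ is faithful, so it has a non-linear constituent and is therefore irreducible. Hence $\eta$ and $\overline{\eta}$ restrict to the two non-linear characters of $B_0$.

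c) The irreducible characters of degree $q-1$ correspond to the pairs $\{\omega,\overline{\omega}\}$ of non-real linear characters of a cyclic subgroup $\langle t\rangle$ of order $q+1$. The character attached to such a pair has field of values $\mathbb{Q}(\omega(t)+\overline{\omega}(t))$ and lies over the restriction of $\omega$ to the centre $\langle t^{(q+1)/2}\rangle$. It is rational-valued exactly when $\omega$ has order $3$, $4$ or $6$. Since $q+1\equiv 4\pmod{24}$, only order $4$ occurs. This gives one pair, and $\omega(t^{(q+1)/2})=-1$.
\end{proof}

For the rest of the section, $K\lhd L$ are subgroups of $G$ normalized by $P$, and
$$ L/K=S_1\times\dots\times S_k, $$
where the groups $S_i\cong\PSL(2,q)$ are permuted transitively by $P$.

\begin{lemma}
\label{lemma:cover}
If $\theta\in\irr(K)$ is good and $L$-invariant, then $L$ has a good character lying over $\theta$.
\end{lemma}

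\begin{proof}
Let $X=\SL(2,q)^k$, let $\pi\colon X\to L/K$ be the natural map, and let $Z=\ker(\pi)$, which is elementary abelian of order $2^k$. The Schur multiplier of $L/K$ has order $2^k$ by \cite[V.25.7 and V.25.10]{Huppert}, so the perfect group $X$ is the universal central extension of $L/K$. Consequently $X$ has trivial multiplier, and the action of $P$ on $L/K$ lifts uniquely to $X$ (see \cite[Section~33]{Aschbacher}). Thus $P$ acts on
$$ E=\{(g,x)\in L\times X \mid gK=\pi(x)\}. $$
We regard $K$ and $Z$ as normal subgroups of $E$. Then $Z$ is central, $E/K\cong X$ and $E/Z\cong L$.

Since $E/K$ has trivial multiplier, $\theta$ extends to some $\hat\theta\in\irr(E)$, by \cite[Theorem~11.7]{Isaacs}. Since $E/K$ is perfect, the extension is unique, by Gallagher's theorem \cite[Corollary~6.17]{Isaacs}. Hence $\hat\theta$ is $P$-invariant and has values in $\cycl{r}$.

Write $\hat\theta_Z=\theta(1)\lambda$, where $\lambda=\lambda_1\times\dots\times\lambda_k\in\irr(Z)$. Define $\beta=\beta_1\times\dots\times\beta_k\in\irr(X)$ by taking $\beta_i$ to be principal if $\lambda_i$ is principal, and to be the character of Lemma~\ref{lemma:PSL}\,c) otherwise. Then $\beta$ is rational-valued, has degree prime to $3$ and lies over $\lambda$. As $P$ fixes $\lambda$ and permutes the $k$ factors of $X$, the uniqueness in Lemma~\ref{lemma:PSL}\,c) shows that $P$ fixes $\beta$.

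By Gallagher's theorem, $\hat\theta\beta\in\irr(E\mid\theta)$. Its kernel contains $Z$, because $\lambda^2=1_Z$. So $\hat\theta\beta$ is a good character of $L$ lying over $\theta$.
\end{proof}

The image of $P\cap L$ in $L/K$ is $U_1\times\dots\times U_k$, with $U_i\in\syl{3}{S_i}$. Let $B/K$ be its normalizer in $L/K$, so that
$$ B/K=B_1\times\dots\times B_k, \qquad B_i=\no{S_i}{U_i}. $$
Then $B$ is a proper subgroup of $L$ which is normalized by $P$ and contains $\no{L}{P}$.

\begin{proposition}
\label{proposition:borel}
If $B$ has a non-principal good character $\psi$, then $L$ has a non-principal good character.
\end{proposition}

\begin{proof}
The induced character $\psi^L$ is fixed by $A$, and its degree $(q+1)^k\psi(1)$ is prime to $3$ and greater than $1$. So we are done whenever $\psi^L$ is irreducible.

The number of distinct irreducible constituents of $\psi_K$ divides $\psi(1)$, so $P$ fixes one of them, say $\theta$. Its inertia group $T=\operatorname{I}_L(\theta)$ is normalized by $P$ and contains $P\cap L$. If $T\leq B$, then the Clifford correspondence gives $\psi=\mu^B$ for some $\mu\in\irr(T\mid\theta)$, and shows that $\psi^L=\mu^L$ is irreducible.

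We may therefore assume that some $g\in T$ fails to normalize some $U_i$. By Lemma~\ref{lemma:PSL}\,a), $T/K$ contains $\langle U_i,{U_i}^g\rangle=S_i$. Since $P$ is transitive on the factors, $T=L$. Thus $\psi_K$ is a multiple of $\theta$, and so $\theta$ is good. If $\theta\neq 1_K$, Lemma~\ref{lemma:cover} gives the required character.

Finally, if $\theta=1_K$, then $\psi=\psi_1\times\dots\times\psi_k$, where the characters $\psi_i\in\irr(B_i)$ are all $P$-conjugate and hence all non-principal. We apply Lemma~\ref{lemma:PSL}\,b) to each factor. If the $\psi_i$ are linear, then $\psi^L$ is irreducible. If they are not, then $\psi$ has exactly one extension to $L$. By uniqueness this extension is fixed by $A$, so it is good.
\end{proof}

\section{Simple groups}

In this section we quote the result on which the remaining non-abelian factors depend. It is a special case of \cite[Theorem~C]{NT06} when $p$ is odd, and of \cite[Theorem~B]{NT08} when $p=2$.

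\begin{theorem}[Navarro--Tiep]
\label{theorem:NT}
Let $S$ be a non-abelian simple group, let $p$ be a prime, and let $S\leq H\leq\Aut(S)$ with $H/S$ a $p$-group. If $p=2$, assume that $H=S$. If $p=3$, assume that $S$ is not isomorphic to $\PSL(2,3^a)$ for any odd $a$. Then $H$ has a non-principal rational-valued irreducible character of degree prime to $p$.
\end{theorem}

\begin{corollary}
\label{corollary:simple}
Let $K\lhd L$ be subgroups of $G$ normalized by $P$, and suppose that $L/K=S_1\times\dots\times S_k$, where the $S_i$ are non-abelian simple groups permuted transitively by $P$. If $p=2$, assume that $P\leq L$. If $p=3$, assume that $S_1$ is not isomorphic to $\PSL(2,3^a)$ for any odd $a$. Then $L$ has a non-principal good character.
\end{corollary}

\begin{proof}
Let $Q=\no{P}{S_1}$, and let $H\leq\Aut(S_1)$ be generated by $S_1$ and the automorphisms induced by $Q$. Then $H/S_1$ is a $p$-group, and it is trivial if $p=2$, since in that case $Q\leq L$. Take $\eta\in\irr(H)$ as in Theorem~\ref{theorem:NT}. Its restriction $\xi$ to $S_1$ is irreducible, by \cite[Corollary~11.29]{Isaacs}, and $Q$-invariant. It is non-principal, because the odd order group $H/S_1$ has no non-principal rational-valued linear character. If $g_1,\dots,g_k$ is a right transversal for $Q$ in $P$, then $\xi^{g_1}\times\dots\times\xi^{g_k}\in\irr(L/K)$ is non-principal and good.
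\end{proof}

\section{Proof of the main theorems}

We can now prove Theorem~\ref{result:invariant}, and with it Theorem~\ref{result:main}.

\begin{proof}[Proof of Theorem~\ref{result:invariant}]
We show by induction on $\abs{L}$ that $L$ has a non-principal good character. Observe that the hypotheses pass to any subgroup $M<L$, normalized by $P$, for which $\abs{\no{L}{P}:\no{M}{P}}$ is prime to $2r$. Indeed, $(\abs{\no{M}{P}},2r)>1$, and if $p=2$, then $M$ contains $P$, the only Sylow $2$-subgroup of $\no{L}{P}$.

The hypotheses imply that $L>1$. Let $K$ be maximal among the proper normal subgroups of $L$ that are normalized by $P$.

Suppose first that $L/K$ is non-abelian. Then it is a direct product of simple groups permuted transitively by $P$. By Corollary~\ref{corollary:simple}, we may assume that $p=3$ and that these groups are isomorphic to $\PSL(2,3^a)$ with $a>1$ odd. The subgroup $B<L$ of Proposition~\ref{proposition:borel} contains $\no{L}{P}$, so it has a non-principal good character by induction. By that proposition, so does $L$.

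Suppose now that $L/K$ is abelian. Then it is an elementary abelian $s$-group for some prime $s$, and $P$ acts irreducibly on it. We may assume that $A$ fixes no non-principal member of $\irr(L/K)$, since such a character would be good.

We claim that $\abs{\no{L}{P}:\no{K}{P}}$ is prime to $2r$. This index is a power of $s$, so we may assume that $s\in\{2,r\}$. Then $\Gamma$ acts trivially on $\irr(L/K)$, and hence $P$ fixes no non-principal member of it. It follows that $s\neq p$ and, by irreducibility, that $\ce{L/K}{P}=1$. Since $[\no{L}{P},P]\leq P\cap L\leq K$, we obtain $\no{L}{P}\leq K$, which proves the claim.

By induction, $K$ has a non-principal good character $\theta$. By Lemma~\ref{lemma:abelian}, $A$ fixes some $\chi\in\irr(L\mid\theta)$, which is necessarily non-principal. It remains to check its degree. If $s\neq p$, then $p\nmid\chi(1)$, because $\chi(1)/\theta(1)$ divides $\abs{L:K}$ by \cite[Corollary~11.29]{Isaacs}. If $s=p$, then $\abs{L:K}=p$ by irreducibility, and $L=K(P\cap L)$ fixes $\theta$, so $\chi(1)=\theta(1)$ by \cite[Corollary~6.19]{Isaacs}. In both cases $\chi$ is good.
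\end{proof}

\begin{thebibliography}{9}

\bibitem{Aschbacher}
	M. Aschbacher.
	\emph{Finite group theory}. Second edition.
	Cambridge: Cambridge University Press, 2000.

\bibitem{Dornhoff}
	L. Dornhoff.
	\emph{Group representation theory, Part A}.
	New York: Marcel Dekker, 1971.

\bibitem{GH}
	E. Giannelli and N.N. Hung.
	``Hall $\pi$-subgroups and characters of $\pi'$-degree''.
	arXiv:2601.01544 (2026).

\bibitem{GHSV}
	E. Giannelli, N.N. Hung, A.A. Schaeffer Fry and C. Vallejo.
	``Characters of $\pi'$-degree and small cyclotomic fields''.
	\emph{Ann. Mat. Pura Appl.} 200 (2021), 1055--1073.

\bibitem{GP}
	N. Grittini and M.A. Pellegrini.
	``Sylow normalizers and irreducible characters with small cyclotomic field of values''.
	arXiv:2202.13825 (2022).

\bibitem{Huppert}
	B. Huppert.
	\emph{Endliche Gruppen I}.
	Berlin: Springer-Verlag, 1967.

\bibitem{Isaacs}
	I.M. Isaacs.
	\emph{Character theory of finite groups}.
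	New York: Dover Publications, 1994.

\bibitem{NT06}
	G. Navarro and P.H. Tiep.
	``Characters of $p'$-degree with cyclotomic field of values''.
	\emph{Proc. Amer. Math. Soc.} 134.10 (2006), 2833--2837.

\bibitem{NT08}
	G. Navarro and P.H. Tiep.
	``Rational irreducible characters and rational conjugacy classes in finite groups''.
	\emph{Trans. Amer. Math. Soc.} 360 (2008), 2443--2465.

\end{thebibliography}

\end{document}
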